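\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(\Alph{assumption})}
\newcommand{\R}{\mathbb{R}}\newcommand{\HH}{\mathbb{H}}\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}\newcommand{\dd}{\mathrm{d}}
\newcommand{\bu}{\mathfrak{b}}\newcommand{\BM}{\mathfrak{B}}\newcommand{\ef}{\eta_{\mathrm f}}
\newcommand{\va}{\mathbf{a}}\newcommand{\vm}{\mathbf{m}}\newcommand{\vx}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vr}{\mathbf{r}}\newcommand{\vh}{\mathbf{h}}
\newcommand{\vf}{\mathbf{f}}\newcommand{\vy}{\mathbf{y}}
\newcommand{\avg}[1]{\langle #1\rangle}
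\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\diag}{diag}

\title{Cusp Universality for Random Matrices via a Barrier Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cipolloni, Erd\H{o}s, Kr\"uger and Schr\"oder on the
universality of local eigenvalue statistics at the cusps and almost cusps of real symmetric
Wigner-type matrices. It includes the polynomial rate, the existence of the limit, the space-time
version and the complex Hermitian class. Starting from the same optimal local law, we reduce the
analysis of Dyson Brownian motion to a comparison with one explicit barrier. No interpolating
process, short range approximation, finite speed of propagation or heat kernel estimate is needed.
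\end{abstract}
\maketitle

\section{Introduction}

The entries of a \emph{Wigner-type} matrix are independent up to symmetry, but their distributions
may differ. The self-consistent eigenvalue density of such a matrix vanishes either as a square root,
at an edge, or as a cubic root, at a cusp \cite{AjEK,AEK}. The Wigner--Dyson--Mehta conjecture predicts
that in each spectral regime the symmetry class determines the local statistics. At the cusp this was
proved by Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS} for complex Hermitian matrices, where the limit is
the Pearcey process \cite{BH,TW}, and by Cipolloni, Erd\H{o}s, Kr\"uger and Schr\"oder \cite{CEKS} for real
symmetric ones. The present paper gives a new proof of the results of \cite{CEKS}.

Both works follow the \emph{three step strategy} \cite{EY}: prove a local law, prove universality after
adding a small Gaussian component, and remove that component. The optimal local law and eigenvalue
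rigidity are established in \cite{EKS}, and we take them as our input, as \cite{CEKS} does. The last step
is routine. Our subject is the second step, which in the real case requires the Dyson Brownian motion (DBM).
In \cite{CEKS} the edge analysis of Landon and Yau \cite{LY} is adapted to the cusp. One interpolates between
two DBMs, proves rigidity for the interpolation in three phases, localises the dynamics by two short range
approximations and finite speed of propagation, and concludes by a Sobolev inequality and Nash's method.
To our knowledge this has remained the only proof. The extension to correlated matrices in \cite{EHR}
replaces the first step, and the recent characterisation methods of \cite{BHu,HXX} concern the bulk and the edge.

Our starting point is that \emph{near a cusp, rigidity alone already matches the distant particles}.
In units of the eigenvalue spacing at the cusp, the $j$-th particle from the cusp fluctuates on a scale
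of about $|j|^{-1/4}$. Drive two DBMs $X$ and $Y$ by the same noise and let $K$ be a small power of $N$.
Then $u_j=X_j-Y_j$ is $o(1)$ for $|j|>K$ at all relevant times. For $|i|<K$ we have, up to a small error,
\[
  \dot u_i=\sum_{j\neq i}\frac{u_j-u_i}{(X_i-X_j)(Y_i-Y_j)} .
\]
The coefficients are positive, and the particles with $K<|j|<2K$ act as an absorbing boundary which each
inner particle reaches in a single jump. At an index where $|u_i|$ is maximal, all terms with $|j|<K$ have
a favourable sign and can be dropped. The maximum therefore decays exponentially to the size of the boundary
values. This argument, Proposition~\ref{prop:barrier}, is deterministic and takes less than a page.
It uses rigidity only for $X$ and $Y$ themselves, and it does not distinguish the times before and after
the gap closes.

It remains to check that $X$ and $Y$ are rigid around the same locations. Here we work with the inverse
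function of the Stieltjes transform. It is analytic at the cusp, and the semicircular flow essentially
subtracts a linear function from it. Thus a single Taylor expansion describes the gap, the cusp and the
small minimum, and the quantiles come from an explicit cubic equation.

Several ingredients are borrowed. The coupling is from \cite{BEYY}. Maximum principles were used for the
eigenvector moment flow in \cite{BY}, for relaxation in the bulk and at the edge through a complex observable
in \cite{Bo}, and for transferring rigidity in \cite{CEKS}. The strong confinement exerted by outer particles
near an edge is exploited in \cite{BEY}. Landon \cite{L} compares two edge DBMs without interpolation, using
level repulsion and energy estimates. Inverting the Stieltjes transform is classical, see \cite{Bi}, and see
\cite{HHN} for cusps of Wishart matrices. The approximate cubic equation goes back to \cite{AjEK,AEK}, and
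\eqref{eq:count} is a variant of the band mass formula of \cite{AEKS,AEK}. Constructing the limit by comparing
different dimensions is an idea of \cite{CEKS}, and the appendix is the standard replacement argument of
\cite{TV,EYY}. No result proved in \cite{CEKS} is used.

\medskip\noindent\textbf{Notations and conventions.}
We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$, and $f\sim g$ if $f\lesssim g\lesssim f$. Constants may depend on
those in Assumptions \ref{A}--\ref{C} and \eqref{eq:shape}, and on the parameters $k,R$ of the theorems.
The dimension $N$ is large. Vectors are multiplied entrywise and carry the maximum norm,
$\avg{\vx}=N^{-1}\sum_i x_i$, and $\HH$ is the open upper half plane. An event has \emph{very high probability}
if, for each $D>0$, its complement has probability at most $N^{-D}$ for $N\ge N_0(D)$.

\section{Main results}

Let $H=A+W$ be real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). Here $A=\diag(\va)$ is deterministic
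and the entries $w_{ij}$, $i\le j$, are independent and centred. Put $s_{ij}=\E|w_{ij}|^2$ and $S=(s_{ij})$.
For $z\in\HH$ the \emph{Dyson equation}
\begin{equation}\label{eq:dyson}
  -\frac1{\vm(z)}=z-\va+S\vm(z)
\end{equation}
has exactly one solution in $\HH^N$. Each $m_i$ is the Stieltjes transform of a probability measure, and
we denote by $\rho$ the measure with Stieltjes transform $m=\avg{\vm}$.

\begin{assumption}[Moments]\label{A}
$|a_i|\le C_0$ and $\E|w_{ij}|^p\le C_pN^{-p/2}$ for all $p\in\mathbb N$.
\end{assumption}
\begin{assumption}[Non-degeneracy]\label{B}
View $w_{ij}$ as a vector in $\R^\beta$ if $i<j$ and in $\R$ if $i=j$. Its covariance matrix $\Gamma_{ij}$
satisfies $\Gamma_{ij}\ge c/N$.
\end{assumption}
\begin{assumption}[Boundedness]\label{C}
$\|\vm(z)\|\le C$ for all $z\in\HH$ with $|\Re z-\bu|\le\kappa$, where $\bu$ is the point under study.
\end{assumption}

For $\beta=1$, Assumption \ref{B} is the flatness condition of \cite{CEKS}. For $\beta=2$ it is the fullness
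condition of \cite{EKS}, which keeps real matrices out of the complex class. Under these assumptions $\rho$ has
a continuous density and bounded support, and $\vm$ extends continuously to the real axis near $\bu$
\cite[Section 2]{AEK}.

We call $\bu$ a \emph{physical cusp point} in the following three cases, and attach to it a parameter $\alpha$:
\begin{itemize}
\item[(i)] $\bu$ is an interior point of $\supp\rho$ and $\rho(\bu)=0$. Then $\alpha=0$.
\item[(ii)] $\bu$ is the midpoint of a gap in $\supp\rho$ of length $\Delta\lesssim N^{-3/4}$.
Then $\alpha=3(\gamma\Delta/4)^{2/3}N^{1/2}$.
\item[(iii)] $\bu$ is a local minimum with $0<\rho(\bu)\lesssim N^{-1/4}$. Then $\alpha=-(\pi\rho(\bu)/\gamma)^2N^{1/2}$.
\end{itemize}
Here $\gamma\sim1$ is the \emph{slope parameter}. The only property of it that we need is that, for some $\delta_*\sim1$,
\begin{equation}\label{eq:shape}
  \rho(\bu+\omega)=\frac{\sqrt3\,\gamma^{4/3}}{2\pi}|\omega|^{1/3}+O\big(N^{-1/4}+|\omega|^{2/3}\big),
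  \qquad|\omega|\le\delta_* .
\end{equation}

\begin{remark}
In \cite{CEKS} the slope is defined by the finer expansions of \cite[Theorems 7.1, 7.2]{AEK}, and each of them
implies \eqref{eq:shape}. In case (i) the expansion is \eqref{eq:shape} without the term $N^{-1/4}$.
In cases (ii) and (iii) the expansions give, respectively,
\begin{align*}
 \rho\big(\bu\pm(\tfrac\Delta2+\omega)\big)&=\frac{\sqrt3(2\gamma)^{4/3}\Delta^{1/3}}{2\pi}
 \Psi_{\rm edge}\Big(\frac\omega\Delta\Big)\big[1+O(\omega^{1/3})\big],\qquad\omega\ge0,\\
 \rho(\bu+\omega)&=\rho(\bu)+\rho(\bu)\Psi_{\min}\Big(\frac{3\sqrt3\gamma^4\omega}{2(\pi\rho(\bu))^3}\Big)
 \big[1+O(\rho(\bu)^{1/2}+|\omega|^{1/3})\big],
\end{align*}
with explicit functions satisfying $\Psi_{\rm edge}(\lambda)=2^{-4/3}\lambda^{1/3}+O(1)$ and
$\Psi_{\min}(\lambda)=2^{-2/3}|\lambda|^{1/3}+O(1)$.
\end{remark}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, and let $p^{(N)}_k$ be the $k$-point marginal of
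their symmetrised law.

\begin{theorem}\label{thm:main}
For $k\in\mathbb N$, $\beta\in\{1,2\}$ and $\alpha\in\R$ there is a locally finite measure $p^\beta_{k,\alpha}$
on $\R^k$ with the following property. Suppose that $H$ satisfies Assumptions \ref{A}--\ref{C} at a physical cusp
point $\bu$ with parameters $\gamma,\alpha$. Then for every $F\in C^1(\R^k)$ supported in $[-R,R]^k$,
\[
 \int_{\R^k}F(\bm x)\,\frac{N^{k/4}}{\gamma^k}\,p_k^{(N)}\Big(\bu+\frac{\bm x}{\gamma N^{3/4}}\Big)\dd\bm x
 =\int_{\R^k}F\,\dd p^\beta_{k,\alpha}+O\big(N^{-c(k)}\|F\|_{C^1}\big),
\]
where $c(k)>0$ depends only on $k$.
\end{theorem}

For $\beta=2$ the limit is identified in \cite{EKS} as the determinantal Pearcey process.

For the space-time version, let $\BM_t$ be an independent GOE or GUE Brownian motion, so that $H+\BM_t$ has
variance matrix
\begin{equation}\label{eq:St}
  (S_t)_{ij}=s_{ij}+\frac tN\big(1+(2-\beta)\delta_{ij}\big).
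\end{equation}
We use this formula for small negative $t$ as well. We write $\vm_t,m_t,\rho_t$ for the objects associated with
$(\va,S_t)$, and $\bu_t$ for a physical cusp point of $\rho_t$ near $\bu$. In a sum $\sum^*$ over $k$ indices, each
attached to a time, indices attached to equal times are required to be distinct.

\begin{theorem}\label{thm:time}
For $\bm\alpha\in\R^k$ there is a locally finite measure $p^\beta_{k,\bm\alpha}$ with the following property.
In the setting of Theorem~\ref{thm:main}, let $0\le t_1,\dots,t_k\le RN^{-1/2}$ and
$\alpha_l=\alpha-\gamma^2N^{1/2}t_l$. Then
\[
 \E\sideset{}{^*}\sum_{i_1,\dots,i_k}
 F\Big(\big(\gamma N^{3/4}[\lambda_{i_l}(H+\BM_{t_l})-\bu_{t_l}]\big)_{l=1}^k\Big)
 =\int_{\R^k}F\,\dd p^\beta_{k,\bm\alpha}+O\big(N^{-c(k)}\|F\|_{C^1}\big).
\]
\end{theorem}

\section{Gaussian divisible flow}\label{sec:flow}

Fix an integer $K$ with $K^{1000}\sim N$ and put $T=K^2N^{-1/2}$. The entry $(\BM_T)_{ij}$ has covariance
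$T\chi_{ij}$ times the identity, with $\chi_{ij}\sim1/N$. Define
\[
 \widetilde w_{ij}=\big(1-T\chi_{ij}\Gamma_{ij}^{-1}\big)^{1/2}w_{ij},\qquad
 \widetilde H_t=A+\widetilde W+\BM_{T+t},\qquad|t|\le T.
\]
Then $\widetilde H_t$ satisfies Assumptions \ref{A} and \ref{B}, and its variance matrix is $S_t$. The entries of
$\widetilde H_0$ and $H$ have the same first and second moments, and their centred third moments differ by $O(TN^{-3/2})$.

Proposition~\ref{prop:inverse} will provide a real number $\theta_*$, which gives the velocity $-\theta_*$ of the cusp,
and an integer $n_0$, which counts the eigenvalues to its left. The \emph{microscopic coordinates} of a time $t$ and a
real or complex spectral parameter $E$ are
\begin{equation}\label{eq:micro}
  \tau=\gamma^2N^{1/2}t-\alpha,\qquad x=\gamma N^{3/4}(E-\bu+t\theta_*).
\end{equation}
We only consider $|\tau|\le K$, which implies $|t|\le T/2$. Particles are labelled by half-integers: for
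$j\in\mathbb Z+\frac12$ with $-n_0<j<N-n_0$, let $X_j(\tau)$ be the microscopic coordinate of
$\lambda_{n_0+j+1/2}(\widetilde H_t)$. By Dyson's theorem, $X$ has the law of the solution of
\begin{equation}\label{eq:dbm}
 \dd X_i=\sqrt{2/\beta}\,\dd B_i+\Big(c_X+\sum_{j\ne i}\frac1{X_i-X_j}\Big)\dd\tau,
 \qquad c_X=\gamma^{-1}N^{1/4}\theta_*,
\end{equation}
with independent standard Brownian motions $B_i$. The initial condition $X(-K)$ is almost surely strictly ordered.
From such data \eqref{eq:dbm} has a unique strong solution, and the particles never collide \cite[Section 4.3.1]{AGZ}.
The dimension enters \eqref{eq:dbm} only through the index set and the constant $c_X$, so different dimensions can
be coupled directly.

\begin{proposition}\label{prop:couple}
Consider two matrices as in Theorem~\ref{thm:main}, of the same symmetry class and of dimensions $N\le N'\le2N$.
Let $X$ and $Y$ be their processes, built with the same $K$. There is a coupling such that, with very high
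probability, for all $|\tau|\le R$,
\[
 |X_j(\tau)-Y_j(\tau)|\le4K^{-1/20}\quad\text{if }|j|<K,\qquad
 |X_j(\tau)|,\,|Y_j(\tau)|>R\quad\text{if }|j|>K .
\]
\end{proposition}

For fixed $\tau_1,\dots,\tau_k\in[-R,R]$ put $\Sigma_F(X)=\sum^*F(X_{j_1}(\tau_1),\dots,X_{j_k}(\tau_k))$.
For $t\ge0$, let $X^H$ be defined like $X$, with $H+\BM_t$ in place of $\widetilde H_t$. The following standard facts
are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gft}
\textup{(a)} Fix $|\tau|\le R$ and $\xi>0$. With very high probability at most $N^\xi$ points of $X(\tau)$ lie in
$[-2R,2R]$. The same holds for $X^H(\tau)$ if $t\ge0$.

\textup{(b)} If $t_1,\dots,t_k\ge0$, then $|\E\Sigma_F(X^H)-\E\Sigma_F(X)|\lesssim N^{-c(k)}\|F\|_{C^1}$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:time}]
Put $\tau_l=-\alpha_l$ and enlarge $R$ so that $|\tau_l|\le R$. In the coupling of Proposition~\ref{prop:couple},
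only indices $|j|<K$ contribute to $\Sigma_F(X)$ and $\Sigma_F(Y)$, and by Lemma~\ref{lem:gft}(a) there are
$O(N^{k\xi})$ non-zero terms, with very high probability. On the complementary event both sums are
$O(N^k\|F\|_\infty)$. Choosing $\xi$ small, we obtain for some $c>0$
\begin{equation}\label{eq:XY}
  |\E\Sigma_F(X)-\E\Sigma_F(Y)|\lesssim K^{-1/20}N^{k\xi}\|F\|_{C^1}\lesssim N^{-c}\|F\|_{C^1}.
\end{equation}

As a reference ensemble in dimension $2^n$, take $a_i=\pm1$ with equal multiplicities and Gaussian entries with all
$s_{ij}$ equal to $2^{-n}$ (isotropic off the diagonal if $\beta=2$). Equation \eqref{eq:dyson} becomes
$m_i=(a_i-\psi)^{-1}$, where $\psi=z+m$ is the root in $\HH$ of $\psi^3=-z(1-\psi^2)$. For small $z$ all three roots are
$(-z)^{1/3}(1+O(|z|^{2/3}))$. Hence Assumption \ref{C} and \eqref{eq:shape} hold, with an exact cusp at $0$ and
$\gamma=1$. Let $Y^{(n)}$ be the corresponding process. Its law at the times $\tau_l$ does not depend on $K$, since
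$\widetilde H_t$ is Gaussian with variance matrix $S_t$.

By \eqref{eq:XY}, consecutive terms of the sequence $\E\Sigma_F(Y^{(n)})$ differ by $O(2^{-cn}\|F\|_{C^1})$, so the
sequence converges at this rate. The limit is a positive linear functional of $F\in C^1_c(\R^k)$, hence integration
against a locally finite measure. We call it $p^\beta_{k,\bm\alpha}$.

Given $H$, choose $n$ with $N\le2^n<2N$. Lemma~\ref{lem:gft}(b) and \eqref{eq:XY} with $Y=Y^{(n)}$ yield
\[
 \E\Sigma_F(X^H)=\int F\,\dd p^\beta_{k,\bm\alpha}+O\big(N^{-c(k)}\|F\|_{C^1}\big).
\]
By Proposition~\ref{prop:inverse}(d), centring at $\bu_t$ instead of $\bu-t\theta_*$ shifts the arguments of $F$ by
$O(N^{-1/4})$. This is negligible by Lemma~\ref{lem:gft}(a), and Theorem~\ref{thm:time} follows. Theorem~\ref{thm:main}
is the case $t_1=\dots=t_k=0$, because its left hand side equals $\frac{N^k(N-k)!}{N!}\,\E\Sigma_F(X^H)$ and the prefactor
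is $1+O(1/N)$.
\end{proof}

\section{The semicircular flow and its cubic normal form}\label{sec:det}

\subsection{Inverting the Stieltjes transform}

\begin{proposition}\label{prop:inverse}
There are $\theta_*\in\R$, an integer $n_0$ and constants $\delta,\delta'\sim1$, determined by $\va$, $S$ and $\bu$,
such that the following holds for $|t|\le N^{-1/3}$. Let $D=\{|\theta-\theta_*|<\delta\}$.
\begin{itemize}
\item[(a)] $\vm_t$ satisfies Assumption \ref{C}, uniformly in $t$, and $\Im m_{t,i}\sim\Im m_t$ near $\bu$.
\item[(b)] There is a holomorphic function $Z_t$ on $D$, real on $D\cap\R$, with
\[
 Z_t(\theta_*+w)=\bu-t\theta_*+\big(\gamma^{-2}N^{-1/2}\alpha-t\big)w-\gamma^{-4}w^3
 +O\big(N^{-7/8}+N^{-1/8}|w|^3+|w|^4\big).
\]
For $z\in\HH$ with $|z-\bu|<\delta'$, the only solution of $Z_t(\theta)=z$ in $D\cap\HH$ is $m_t(z)$.
\item[(c)] For real $E$ with $|E-\bu|<\delta'$,
\begin{equation}\label{eq:count}
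 N\rho_t\big((-\infty,E]\big)=n_0+\frac N\pi\Im\int_{\theta_*}^{m_t(E)}(\theta-\theta_*)Z_t'(\theta)\,\dd\theta .
\end{equation}
\item[(d)] If $|t|\lesssim N^{-1/2}$, then $\bu_t=\bu-t\theta_*+O(N^{-1})$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\epsilon=N^{-1/8}$, $z_0=\bu+\ii\epsilon^3$ and $\theta_0=\Re m(z_0)$.

\smallskip\emph{Step 1: The values of $m$ above the cusp.}
The main term in \eqref{eq:shape} is the boundary value of $\pi^{-1}\Im h$, where $h(z)=\gamma^{4/3}e^{\ii\pi/3}z^{1/3}$
on $\HH$. For $\epsilon^3\le\eta\le64\epsilon^3$, integrate $\rho(\bu+\omega)$ and this main term against the kernel
\[
 \frac1{\omega-\ii\eta}-\Re\frac1{\omega-\ii\epsilon^3}=O\Big(\frac{\epsilon^3}{\omega^2+\epsilon^6}\Big).
\]
The results are $m(\bu+\ii\eta)-\theta_0$ and $h(\ii\eta)$. The error in \eqref{eq:shape} contributes $O(\epsilon^2)$, and
the region $|\omega|>\delta_*$ contributes $O(\epsilon^3)$. Hence
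\begin{equation}\label{eq:axis}
  m(\bu+\ii\eta)=\theta_0+\ii\gamma^{4/3}\eta^{1/3}+O(\epsilon^2),\qquad\epsilon^3\le\eta\le64\epsilon^3 .
\end{equation}

\emph{Step 2: Solving \eqref{eq:dyson} with $\theta=\avg{\vm}$ as the parameter.}
Assumption \ref{C} and \eqref{eq:dyson} give $|m_i(z_0)|\sim1$. The imaginary part of \eqref{eq:dyson} at $z_0$ reads
$\Im m_i/|m_i|^2=\epsilon^3+(S\Im\vm)_i$. Since $s_{ij}\sim1/N$ and $\Im m(z_0)\sim\epsilon$, we get $\Im m_i(z_0)\sim\epsilon$.
So $\vr=\Re\vm(z_0)$ and $\vv=\Im\vm(z_0)/\Im m(z_0)$ satisfy
\[
 |r_i|\sim1,\qquad v_i\sim1,\qquad\avg\vv=1,\qquad\vr^{-2}=(S\vv)/\vv+O(\epsilon^2).
\]
Consider the map
\[
 \mathcal F_t(\vx,z)=\big(\va-z-S_t\vx-1/\vx,\ \avg\vx\big)
\]
on the complex ball of small radius $\delta_0$ around $(\vr,\bu)$. There its derivative differs by $O(\delta_0+\epsilon)$
from the real linear map
\[
 \mathcal L(\vh,\zeta)=\Big(\frac{S\vv}{\vv}\,\vh-S\vh-\zeta,\ \avg\vh\Big).
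\]
We claim that $\|\mathcal L^{-1}\|\lesssim1$. Let $\mathcal L(\vh,\zeta)=(\vf,g)$ with real data and write $\vh=\vv\vy$, so that
\[
 \sum_js_{ij}v_j(y_i-y_j)=f_i+\zeta,\qquad\avg{\vv\vy}=g.
\]
Multiplying by $v_i$ and summing gives $\zeta=-\avg{\vv\vf}$, by the symmetry of $S$. At an index where $y_i$ is maximal,
the left hand side is at least $c(y_i-g)$, because $s_{ij}\ge c/N$. The minimum is treated in the same way.
Thus $\|\vy-g\|\lesssim\|\vf\|$, which proves the claim.

Fix $\delta_0\sim1$ small. By the contraction principle, $\mathcal F_t$ is injective on the ball, its inverse is holomorphic
with Lipschitz constant $O(1)$, and its image contains a ball of radius $\sim1$ around
$\mathcal F_t(\vr,\bu)=(0,\theta_0)+O(\epsilon)$. On a disc of radius $\sim1$ around $\theta_0$ we may therefore define
\[
 (\vx_t(\theta),Z_t(\theta))=\mathcal F_t^{-1}(0,\theta),\qquad Z=Z_0 .
\]
These functions are bounded, continuous in $t$, and real for real $\theta$. Since $\mathcal L(\vv,0)=(0,1)$, we have
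$\vx_t'=\vv+O(\delta_0)$, so $\Im x_{t,i}(\theta)\sim\Im\theta$ for $\Im\theta>0$. Moreover, \eqref{eq:St} gives
$\mathcal F_t(\vx_0(\theta),Z(\theta)-t\theta)=(O(1/N),\theta)$, and hence
\begin{equation}\label{eq:Zt}
  Z_t(\theta)=Z(\theta)-t\theta+O(1/N).
\end{equation}
By Cauchy's estimates, such bounds can be differentiated on a smaller disc.

\smallskip\emph{Step 3: The Taylor expansion of $Z$.}
Injectivity of $\mathcal F_0$ gives $Z(m(z))=z$ near $z_0$. By \eqref{eq:axis} and analytic continuation, this identity holds
on the whole segment considered there. At the four points
\[
 w_s=m(\bu+\ii s^3\epsilon^3)-\theta_0=\ii\gamma^{4/3}s\epsilon+O(\epsilon^2),\qquad s=1,2,3,4,
\]
the function $Z(\theta_0+w)-\bu+\gamma^{-4}w^3$ is therefore $O(\epsilon^4)$, and so is its cubic Taylor polynomial.
By Lagrange interpolation the coefficient of $w^l$ in this polynomial is $O(\epsilon^{4-l})$. Consequently $Z''$ has a
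real zero $\theta_*=\theta_0+O(\epsilon^2)$, and
\begin{equation}\label{eq:taylor}
  Z(\theta_*+w)=b+\mu w-qw^3+O(|w|^4),\qquad b=\bu+O(\epsilon^4),\quad\mu=O(\epsilon^3),\quad q=\gamma^{-4}+O(\epsilon).
\end{equation}

\emph{Step 4: Identification of $\vm_t$.}
Choose $\delta\sim1$ small and then $\delta'\sim1$ much smaller than $\delta^3$. By Rouch\'e's theorem,
$Z_t(\theta)=z$ has three solutions in $D$ when $|z-\bu|<\delta'$. For $z\in\HH$ none of them is real, so the number of
solutions in $D\cap\HH$ does not depend on $(z,t)$. It is positive at $(z_0,0)$. For any such solution $\theta$, the vector
$\vx_t(\theta)\in\HH^N$ solves the Dyson equation, so $\vx_t(\theta)=\vm_t(z)$ and $\theta=m_t(z)$.
This proves the last assertion of (b). It also proves (a), as $\|\vm_t(z)\|\le1/\Im z$ away from the real axis.
Letting $z$ approach a real point $E$, we see that $\rho_t(E)=0$ exactly when all three solutions of $Z_t(\theta)=E$ are real.

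\smallskip\emph{Step 5: Identification of $b$ and $\mu$.}
In cases (i) and (ii) we have $\rho(\bu)=0$. This forces $\mu\ge0$, since otherwise $Z'<0$ on $D\cap\R$.
The zero set of $\rho$ near $\bu$ is then the interval between the two critical values
$b\pm2q^{-1/2}(\mu/3)^{3/2}+O(\mu^2)$ of $Z$. With $\Delta=0$ in case (i), we get
\[
 \bu=b+O(\mu^2),\qquad\Delta=4q^{-1/2}(\mu/3)^{3/2}+O(\mu^2).
\]
In case (iii) write $m(\bu)=\theta_*+u+\ii v$, where $v=\pi\rho(\bu)$. As $\rho'(\bu)=0$, the number $Z'(m(\bu))=1/m'(\bu)$ is real.
Its imaginary part divided by $v$ is $-6qu+O(u^2+v^2)$, so $u=O(v^2)$. The imaginary and real parts of $Z(m(\bu))=\bu$ now give
\[
 \mu=-qv^2+O(v^3),\qquad\bu=b+O(v^4)=b+O(\mu^2).
\]
In all three cases, therefore, $b=\bu+O(N^{-1})$ and $\mu=\gamma^{-2}N^{-1/2}(\alpha+O(\epsilon))$. Inserting this into
\eqref{eq:taylor} and \eqref{eq:Zt}, and using $N^{-1/2}|w|\le N^{-3/4}+|w|^3$, completes the proof of (b).

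By \eqref{eq:Zt}, the function $Z_t$ has an expansion of the form \eqref{eq:taylor} at its own inflection point, with
$b$ and $\mu$ replaced by $b-t\theta_*$ and $\mu-t$ up to errors $O(1/N)$. The computation just made, applied to $Z_t$, gives (d).

\smallskip\emph{Step 6: The counting function.}
For $\vx\in\HH^N$ let $\Phi(\vx)=\avg{\log\vx}-\frac12\avg{\vx\,S_t\vx}$. Differentiate the Dyson equation, multiply by the
solution and average. This gives
\[
 \partial_z\Phi(\vm_t(z))=m_t(z),\qquad\partial_\theta\Phi(\vx_t(\theta))=\theta Z_t'(\theta).
\]
The first identity and the asymptotics $m_{t,i}(z)\approx-1/z$ at infinity show that
$\Phi(\vm_t(z))=-\int\log(y-z)\rho_t(\dd y)$. Hence $\Im\Phi(\vm_t(E+\ii0))=\pi\rho_t((-\infty,E])$.
On the other hand, $\vx_t(\theta_*)$ is real and has the same signs as $\vr$. So $\Im\Phi(\vx_t(\theta_*+\ii0))=\pi n_0/N$
with $n_0=\#\{i:r_i<0\}$. Integrate the second identity from $\theta_*$ to $m_t(E)$. The integral of $\theta_*Z_t'$ equals
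$\theta_*(E-Z_t(\theta_*))$, which is real, and (c) follows.
\end{proof}

\subsection{Quantiles}
For $z\in\HH$ and $\tau\in\R$, the cubic
\begin{equation}\label{eq:cubic}
  w^3+\tau w+z=0
\end{equation}
has no real root. It thus has exactly one root in $\HH$, as is the case for $\tau=0$. Call this root $w_\tau(z)$ and extend it
continuously to real $z$. Define
\[
 n_\tau(x)=-\frac1\pi\Im\Big(\frac\tau2w_\tau(x)^2+\frac34w_\tau(x)^4\Big),\qquad x\in\R.
\]
Write $w_\tau(x)=u+\ii v$. Then $n_\tau'(x)=v/\pi$, and $n_\tau(x)=0$ if $v=0$. If $v>0$, then \eqref{eq:cubic} gives
\begin{equation}\label{eq:uv}
  v^2=3u^2+\tau,\qquad x=8u^3+2\tau u,\qquad n_\tau(x)=\frac2\pi uv^3 .
\end{equation}
For $y\ne0$ define the quantile $g_\tau(y)$ by $n_\tau(g_\tau(y))=y$. For $|\tau|\le K$ and $|y|\ge\frac14$ we have
\begin{equation}\label{eq:g}
 0<g_\tau'(y)\lesssim K^{1/6}|y|^{-1/4},\qquad|g_\tau(y)|\lesssim K^{3/2}+|y|^{3/4},\qquad
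 |g_\tau(y)|\sim|y|^{3/4}\ \text{ if }|y|\ge CK^2 .
\end{equation}
Indeed, $u^2\le v^2+K$ gives $|y|\lesssim v^4+K^{1/2}v^3$, so $\pi/g_\tau'(y)=v\gtrsim K^{-1/6}|y|^{1/4}$. For the other two bounds,
note that $|x|\lesssim K^{3/2}$ and $|y|\lesssim K^2$ if $u^2\le K$, while $|x|\sim|u|^3$ and $|y|\sim u^4$ otherwise.
If $|\tau|\le R$, then \eqref{eq:g} holds with a constant in place of $K$.

The corresponding quantities for $\rho_t$ are, with $(\tau,z)$ the microscopic coordinates of $(t,E)$,
\[
 w^N_\tau(z)=\gamma^{-1}N^{1/4}\big(m_t(E)-\theta_*\big),\qquad
 n^N_\tau(z)=N\rho_t\big((-\infty,E]\big)-n_0\quad(z\in\R).
\]

\begin{lemma}\label{lem:close}
If $|\tau|\le K$, $z\in\overline\HH$, $x\in\R$ and $|z|,|x|\le K^7$, then
\[
 |w^N_\tau(z)-w_\tau(z)|+|n^N_\tau(x)-n_\tau(x)|\le K^{-20}.
\]
\end{lemma}

\begin{proof}
Substitute $\theta=\theta_*+\gamma N^{-1/4}w$. By Proposition~\ref{prop:inverse}(b), the equation $Z_t(\theta)=E$ becomes
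$w^3+\tau w+z=\mathcal E(w)$. Here $\mathcal E$ is holomorphic, real on the real axis, and $O(N^{-1/8}(1+|w|^4))$.
In particular $|\mathcal E(w)|\le K^{-111}$ for $|w|\le K^3$.

The roots of \eqref{eq:cubic} are $O(K^{7/3})$. For $s\in[0,1]$, every solution of $w^3+\tau w+z=s\,\mathcal E(w)$ with $|w|\le K^3$
lies within $K^{-37}$ of one of these three roots. If $z\in\HH$, no solution is real. As $s$ goes from $0$ to $1$, the unique
solution in $\HH$ thus moves continuously inside the union of three discs of radius $K^{-37}$. It starts at $w_\tau(z)$ and ends
at $w^N_\tau(z)$, so $|w^N_\tau(z)-w_\tau(z)|\le6K^{-37}$. By continuity this extends to real $z$. Finally, \eqref{eq:count} becomes
\[
 n^N_\tau(x)=\frac1\pi\Im\int_0^{w^N_\tau(x)}w\big(-3w^2-\tau+\mathcal E'(w)\big)\dd w=n_\tau(x)+O(K^{-30}),
\]
where the term with $\mathcal E'$ is integrated by parts.
\end{proof}

\section{Rigidity along the flow}\label{sec:rigid}

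We first state the imported local law. For $E\in\supp\rho$, the \emph{fluctuation scale} $\ef(E)$ is defined by
$\rho([E-\ef,E+\ef])=1/N$. For $E$ in a gap of length $\Delta\le1$ it is $\max\{N^{-3/4},\Delta^{1/9}N^{-2/3}\}$.

\begin{theorem}[{\cite[Theorem 2.5, Corollary 2.6]{EKS}}]\label{thm:local}
Let $H$ satisfy Assumptions \ref{A}--\ref{C}, where $\bu$ need not be a cusp point, and let $G(z)=(H-z)^{-1}$. Fix $\xi>0$.
Uniformly in $|E-\bu|\le\kappa/2$, each of the following bounds holds with very high probability.
If $z=E+\ii\eta$ with $N^\xi\ef(E)\le\eta\le1$, then
\[
 |G_{ab}(z)-\delta_{ab}m_a(z)|\le N^\xi\sqrt{\frac{\Im m(z)}{N\eta}},\qquad|\Tr G(z)-Nm(z)|\le\frac{N^\xi}\eta .
\]
If $\rho(E)>0$, then $|\lambda_{\lceil N\rho((-\infty,E))\rceil}-E|\le N^\xi\ef(E)$.
\end{theorem}

By Proposition~\ref{prop:inverse}(a), this applies to $\widetilde H_t$ uniformly in $t$. For a solution $X$ of \eqref{eq:dbm} put
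\[
  s^X_\tau(z)=\sum_j\frac1{X_j(\tau)-z}-c_X .
\]
We call a trajectory $X$ \emph{regular} if, for all $|\tau|\le K$,
\begin{align}
 |X_j(\tau)-g_\tau(j)|&\le K^{1/5}|j|^{-1/4}&&\text{for }|j|<K^8+1,\label{eq:R1}\\
 |s^X_\tau(\ii\eta)-w_\tau(\ii\eta)|&\le K^{-1}&&\text{for }\eta\in\{K^3,K^6\}.\label{eq:R2}
\end{align}

\begin{lemma}\label{lem:regular}
The process $X$ of Section~\ref{sec:flow} is regular with very high probability.
\end{lemma}

\begin{proof}
We measure $\ef$ in microscopic units and take $\xi$ so small that $N^\xi\le K^{1/40}$. First fix $\tau$.

Let $|j|<K^8+1$. By Lemma~\ref{lem:close} and \eqref{eq:g}, there is a point $x$ with $n^N_\tau(x)=j$, and it satisfies
$|x-g_\tau(j)|\le K^{-19}$. The density of $\rho_t$ is positive there, as $\Im w_\tau(x)\gtrsim K^{-1/6}$. For $j>0$ the interval
$[x,g_\tau(j+2)]$ has $n^N_\tau$-mass greater than $1$, and symmetrically for $j<0$. Hence $\ef(x)\lesssim K^{1/6}|j|^{-1/4}$.
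Since $\lceil n_0+j\rceil=n_0+j+\frac12$, the last bound of Theorem~\ref{thm:local} gives \eqref{eq:R1} with an extra factor
$\frac12$ on the right.

Next, both $[-CK^{3/2},0]$ and $[0,CK^{3/2}]$ have mass greater than $1$, so $\ef(0)\lesssim K^{3/2}$. The bound on $\Tr G$ therefore
applies at the two heights in \eqref{eq:R2}. It reads $|s^X_\tau(\ii\eta)-w^N_\tau(\ii\eta)|\le N^\xi/\eta$. With Lemma~\ref{lem:close},
we get \eqref{eq:R2} with an extra factor $\frac12$.

A union bound gives these estimates simultaneously on a time grid of mesh $N^{-30}$. With very high probability the increments of
$\BM$ between neighbouring grid points have norm at most $N^{-10}$, and by Weyl's inequality so do the increments of the eigenvalues.
The functions $g_\tau(j)$ and $w_\tau(\ii\eta)$ are $N$-Lipschitz in $\tau$, because $\partial_\tau g_\tau=-\Re w_\tau(g_\tau)$ and
$\partial_\tau w_\tau=w_\tau w_\tau'$. Thus \eqref{eq:R1} and \eqref{eq:R2} hold for all $|\tau|\le K$.
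\end{proof}

\section{Proof of Proposition~\ref{prop:couple}: the barrier}\label{sec:barrier}

The following statement is the core of the paper. It holds path by path.

\begin{proposition}\label{prop:barrier}
Let $K$ be large. Let $X$ and $Y$ be strictly ordered solutions of \eqref{eq:dbm} on $[-K,K]$, possibly with different finite index
sets and different constants $c_X,c_Y$. Suppose that both are regular and that they are driven by the same $B_i$ for $|i|<K$. Then
\[
  |X_i(\tau)-Y_i(\tau)|\le4K^{-1/20}\qquad\text{for }|i|<K,\quad-K/2\le\tau\le K .
\]
\end{proposition}

\begin{proof}
Put $u_j=X_j-Y_j$, $L=K^8$ and $z=\ii K^3$. Throughout, $|i|<K$. By \eqref{eq:R1},
\begin{equation}\label{eq:apriori}
  |u_j|<3K^{1/5}\quad\text{for }|j|<L,\qquad|u_j|\le2K^{-1/20}\quad\text{for }K<|j|<L .
\end{equation}
At the two heights in \eqref{eq:R2} we have $|w_\tau(\ii\eta)|\lesssim\eta^{1/3}$, so
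\begin{equation}\label{eq:squares}
  \sum_j\frac1{|X_j-\ii\eta|^2}=\frac{\Im s^X_\tau(\ii\eta)}\eta\lesssim\eta^{-2/3},\qquad\eta\in\{K^3,K^6\}.
\end{equation}

\emph{Step 1: The equation for $u$.}
By \eqref{eq:R1}, \eqref{eq:g} and the ordering, $|X_i|\lesssim K^{3/2}$, while $|X_j|\gtrsim K^6$ for $|j|>L$.
Using \eqref{eq:squares} with $\eta=K^6$,
\[
 \sum_{|j|>L}\Big|\frac1{X_j-X_i}-\frac1{X_j-z}\Big|\lesssim K^3\sum_j\frac1{|X_j-\ii K^6|^2}\lesssim K^{-1}.
\]
The drift of $X_i$ in \eqref{eq:dbm} therefore equals
\[
 \sum_{|j|<L,\ j\ne i}\frac1{X_i-X_j}+\sum_{|j|<L}\frac1{X_j-z}-s^X_\tau(z)+O(K^{-1}).
\]
Subtract the same expression for $Y$. The terms $s^X_\tau(z)$ and $s^Y_\tau(z)$ differ by at most $2/K$. By \eqref{eq:apriori},
\eqref{eq:squares} with $\eta=K^3$ and the Cauchy--Schwarz inequality, the second sums differ by
\[
 \sum_{|j|<L}\frac{|u_j|}{|X_j-z||Y_j-z|}\lesssim K^{1/5}K^{-2}
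\]
at most. The Brownian motions cancel, so $u_i$ is continuously differentiable and
\begin{equation}\label{eq:u}
  \dot u_i=\sum_{|j|<L,\ j\ne i}b_{ij}(u_j-u_i)+O(K^{-1}),\qquad b_{ij}=\frac1{(X_i-X_j)(Y_i-Y_j)}>0 .
\end{equation}

\emph{Step 2: The absorption rate.}
Let $j$ have the same sign as $i$, with $K<|j|<2K$. By \eqref{eq:R1} and the bound on $g_\tau'$ in \eqref{eq:g},
\[
 |X_i-X_j|+|Y_i-Y_j|\lesssim K^{1/5}+\int_{1/2}^{2K}K^{1/6}y^{-1/4}\dd y\lesssim K^{11/12}.
\]
There are $K$ such indices $j$. Hence, for some constant $c>0$,
\begin{equation}\label{eq:rate}
  \sum_{K<|j|<L}b_{ij}\ge\nu:=cK^{-5/6}.
\end{equation}

\emph{Step 3: The barrier.}
We claim that $\max_{|i|<K}|u_i|$ stays strictly below
\[
  \phi(\tau)=3K^{-1/20}+3K^{1/5}e^{-\nu(\tau+K)} .
\]
This is true at $\tau=-K$ by \eqref{eq:apriori}. Suppose that it fails for the first time at $\tau$. Exchanging $X$ and $Y$ if
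necessary, we have $u_i(\tau)=\phi(\tau)$ for some $i$, and then $\dot u_i(\tau)\ge\dot\phi(\tau)$. The terms of \eqref{eq:u} with
$|j|<K$ are non-positive at this time. For the other terms we use \eqref{eq:apriori} and \eqref{eq:rate}, and obtain
\[
  \dot u_i\le-\nu\big(\phi-2K^{-1/20}\big)+CK^{-1}=\dot\phi-cK^{-53/60}+CK^{-1}<\dot\phi .
\]
This contradiction proves the claim. Since $\nu K=cK^{1/6}$, we have $\phi(\tau)\le4K^{-1/20}$ for $\tau\ge-K/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
Sample $X(-K)$ and $Y(-K)$ independently. Solve \eqref{eq:dbm} for both with one family $(B_j)_{j\in\mathbb Z+1/2}$ of Brownian
motions, independent of the initial data. Each process has the correct law, so by Lemma~\ref{lem:regular} both are regular with
very high probability. Proposition~\ref{prop:barrier} gives the first assertion. The second follows from \eqref{eq:R1} and the
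ordering, because $|g_\tau(\pm(K+\frac12))|\sim K^{3/4}$ for $|\tau|\le R$.
\end{proof}

\appendix
\section{Green function comparison}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gft}]
\emph{Step 1: A priori bounds.}
Let $|\tau|\le R$. Consider any matrix that satisfies Assumptions \ref{A} and \ref{B} and has expectation $A$ and variance matrix $S_t$.
Let $G$ be its resolvent at the point with microscopic coordinate $x+\ii\eta$. We claim that for small $\xi>0$, with very high probability,
\begin{equation}\label{eq:G}
 \Im G_{aa}\lesssim N^{-1/4+\xi}/\eta,\qquad|G_{ab}|\lesssim1\qquad\text{for all }|x|\le R,\quad N^{-1/10}\le\eta\le1 .
\end{equation}
By Lemma~\ref{lem:close} and \eqref{eq:g} for bounded $\tau$, the microscopic fluctuation scale at $x$ is $O(1)$.
At height $\eta=N^{\xi/3}$ we have $\Im m_{t,a}\lesssim N^{-1/4+\xi/3}$, by Lemma~\ref{lem:close} and Proposition~\ref{prop:inverse}(a).
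Theorem~\ref{thm:local} and a grid in $x$ give $\Im G_{aa}\lesssim N^{-1/4+2\xi/3}$ and $|G_{ab}|\lesssim1$ at this height.
The first bound in \eqref{eq:G} follows because $\eta\Im G_{aa}$ increases with $\eta$. The Ward identity gives
\begin{equation}\label{eq:ward}
  \gamma^{-1}N^{-3/4}|(G^2)_{ab}|\le\eta^{-1}\max_c\Im G_{cc} .
\end{equation}
The left hand side equals $|\partial_\eta G_{ab}|$, and integration in $\eta$ gives the second bound.

Taking the trace in \eqref{eq:G} at $x=0$, $\eta=1$ shows that the microscopic eigenvalues $y_i$ satisfy
\begin{equation}\label{eq:number}
  \sum_i(1+y_i^2)^{-1}\lesssim N^\xi .
\end{equation}
As $\xi$ is arbitrary, this proves (a).

\smallskip\emph{Step 2: Smoothing.}
By inclusion--exclusion, $\Sigma_F$ is a fixed linear combination of unrestricted sums over at most $k$ indices, whose test functions are
restrictions of $F$ to diagonals. So it suffices to prove (b) for unrestricted sums. Put $\zeta=1/(100k)$ and $\eta=N^{-\zeta}$, and let
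$P_\eta(x)=\pi^{-1}\eta/(x^2+\eta^2)$. Then
\[
 \big|(F*P_\eta^{\otimes k})(\bm y)-F(\bm y)\big|\lesssim\|F\|_{C^1}\,\eta^{1/2}\prod_l(1+y_l^2)^{-1}.
\]
On $[-2R,2R]^k$ this follows from the Lipschitz continuity of $F$, and outside from the decay of $P_\eta$. By \eqref{eq:number} with $\xi$ small,
replacing $F$ by $F*P_\eta^{\otimes k}$ changes either expectation by $O(N^{-\zeta/4}\|F\|_{C^1})$. The sum then becomes
\[
 \int F(\bm x)\prod_{l=1}^kf_l\,\dd\bm x,\qquad f_l=\frac{\Im\Tr G_l}{\pi\gamma N^{3/4}}.
\]
Here $G_l$ is the resolvent of $H'+\BM'_{t_l}$ at the microscopic point $x_l+\ii\eta$, the matrix $H'$ is $H$ or $\widetilde H_0$,
and $\BM'$ is an independent copy of $\BM$.

\smallskip\emph{Step 3: Replacement.}
Fix $\bm x\in[-R,R]^k$, and pass from $H$ to an independent copy of $\widetilde H_0$ by exchanging one entry, together with its conjugate,
at a time. For every intermediate $H'$, the matrix $H'+\BM'_{t_l}$ has variance matrix $S_{t_l}$, so \eqref{eq:G} applies. By the resolvent
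expansion, changing one entry by $O(N^{-1/3})$ changes each entry of $G_l$ by $O(N^{-1/3})$. Hence, with very high probability, \eqref{eq:G} remains
true along the segment from the value of the exchanged entry to its mean.

On this segment $f_l\lesssim N^{2\zeta}$. A derivative of $\Tr G_l$ of order $1$ to $4$ with respect to the exchanged entry is a bounded sum of products,
each consisting of one entry of $G_l^2$ and at most three entries of $G_l$. By \eqref{eq:G} and \eqref{eq:ward}, these derivatives of $f_l$ are
$O(N^{-1/4+3\zeta})$, and those of $\prod_lf_l$ are $O(N^{-1/4+3k\zeta})$. On the exceptional event all of them are bounded by a power of $N$,
so that event contributes negligibly.

Expand $\prod_lf_l$ to third order in the exchanged entry, around its mean. The coefficients are independent of this entry. The first two moments match,
the third moments differ by $O(TN^{-3/2})$, and the fourth absolute moments are $O(N^{-2})$. Summing over at most $N^2$ exchanges, the expectation of
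$\prod_lf_l$ changes by
\[
 O\big(N^2(TN^{-3/2}+N^{-2})N^{-1/4+3k\zeta}\big)=O\big(K^2N^{-1/4+3k\zeta}\big)=O(N^{-1/5}).
\]
Integrating against $F$ proves (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AjEK} O.~Ajanki, L.~Erd\H{o}s, T.~Kr\"uger, \emph{Singularities of solutions to quadratic vector equations on the complex upper half-plane}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{AEK} J.~Alt, L.~Erd\H{o}s, T.~Kr\"uger, \emph{The Dyson equation with linear self-energy: spectral bands, edges and cusps}, Doc. Math. 25 (2020); arXiv:1804.07752.
\bibitem{AEKS} J.~Alt, L.~Erd\H{o}s, T.~Kr\"uger, D.~Schr\"oder, \emph{Correlated random matrices: band rigidity and edge universality}, Ann. Probab. 48 (2020).
\bibitem{AGZ} G.~Anderson, A.~Guionnet, O.~Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{Bi} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997).
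\bibitem{Bo} P.~Bourgade, \emph{Extreme gaps between eigenvalues of Wigner matrices}, J. Eur. Math. Soc. 24 (2022).
\bibitem{BEY} P.~Bourgade, L.~Erd\H{o}s, H.-T.~Yau, \emph{Edge universality of beta ensembles}, Comm. Math. Phys. 332 (2014).
\bibitem{BEYY} P.~Bourgade, L.~Erd\H{o}s, H.-T.~Yau, J.~Yin, \emph{Fixed energy universality for generalized Wigner matrices}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{BHu} P.~Bourgade, J.~Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.
\bibitem{BY} P.~Bourgade, H.-T.~Yau, \emph{The eigenvector moment flow and local quantum unique ergodicity}, Comm. Math. Phys. 350 (2017).
\bibitem{BH} E.~Br\'ezin, S.~Hikami, \emph{Universal singularity at the closure of a gap in a random matrix theory}, Phys. Rev. E 57 (1998).
\bibitem{CEKS} G.~Cipolloni, L.~Erd\H{o}s, T.~Kr\"uger, D.~Schr\"oder, \emph{Cusp universality for random matrices II: the real symmetric case}, Pure Appl. Anal. 1 (2019), 615--707; arXiv:1811.04055.
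\bibitem{EHR} L.~Erd\H{o}s, J.~Henheik, V.~Riabov, \emph{Cusp universality for correlated random matrices}, Comm. Math. Phys. 406 (2025), 253.
\bibitem{EKS} L.~Erd\H{o}s, T.~Kr\"uger, D.~Schr\"oder, \emph{Cusp universality for random matrices I: local law and the complex Hermitian case}, Comm. Math. Phys. 378 (2020), 1203--1278; arXiv:1809.03971.
\bibitem{EY} L.~Erd\H{o}s, H.-T.~Yau, \emph{A Dynamical Approach to Random Matrix Theory}, Courant Lecture Notes 28, 2017.
\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau, J.~Yin, \emph{Bulk universality for generalized Wigner matrices}, Probab. Theory Related Fields 154 (2012).
\bibitem{HHN} W.~Hachem, A.~Hardy, J.~Najim, \emph{Large complex correlated Wishart matrices: the Pearcey kernel and expansion at the hard edge}, arXiv:1507.06013.
\bibitem{HXX} J.~Huang, S.~Xu, Y.~Xu, \emph{Dynamical edge universality and the Airy$_\beta$ line ensemble}, arXiv:2611.25364.
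\bibitem{L} B.~Landon, \emph{Edge scaling limit of Dyson Brownian motion at equilibrium for general $\beta\ge1$}, arXiv:2009.11176.
\bibitem{LY} B.~Landon, H.-T.~Yau, \emph{Edge statistics of Dyson Brownian motion}, arXiv:1712.03881.
\bibitem{TV} T.~Tao, V.~Vu, \emph{Random matrices: universality of local eigenvalue statistics}, Acta Math. 206 (2011).
\bibitem{TW} C.~Tracy, H.~Widom, \emph{The Pearcey process}, Comm. Math. Phys. 263 (2006).
\end{thebibliography}

\end{document}
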